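\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ar}{area}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Cutoff Profiles of the Biased Signed Card Shuffling\\ and a Flat Identity for the Half-Line ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the cutoff profile of the colored ASEP with one open boundary, which is the biased adjacent transposition shuffle on signed permutations. The result covers every asymmetry $q\in(0,1)$ and all positive boundary rates. Depending on the effective boundary density, the profile is given by the GUE Tracy-Widom distribution, the square of the GOE Tracy-Widom distribution, or the Gaussian distribution. In particular, the Metropolis algorithm on the hyperoctahedral group has a GUE profile, whereas on the symmetric group the profile is known to be GOE. Shift-invariance reduces the problem to a point-to-line event for the uncolored half-line ASEP. We evaluate that event through a new exact identity, which turns a flat half-line observable into a contour integral of full-line type.
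\end{abstract}

\section{Introduction}

In the biased card shuffling, neighboring cards are put in decreasing order at rate $1$ and in increasing order at rate $q<1$. This chain is the random-scan Metropolis algorithm for the Mallows measure \cite{DR}. It is also the Asymmetric Simple Exclusion Process (ASEP) on an interval, with all particles colored differently. Its mixing time is linear \cite{BBHM}, and it has a cutoff \cite{LL}. Bufetov and Nejjar \cite{BN} conjectured that the cutoff profile is GOE Tracy-Widom, and Zhang \cite{Z2} proved this. At $q=0$ the chain is the oriented swap process \cite{AHR}, whose absorbing time and finishing times were identified in \cite{BGR} and \cite{Z1} using shift-invariance \cite{BGW}.

If one end of the interval is opened, so that the card at that end can be turned over, one gets a chain on signed permutations. Two special cases are understood. For the \emph{uncolored} ASEP with one open boundary, cutoff is proved in \cite{GNS}, and He and Schmid \cite{HS} found the profile (GSE, GOE or Gaussian). For the colored chain in the \emph{totally asymmetric} case, He \cite{He} found the limiting law of the absorbing time. For the colored chain with $q>0$, as far as we know, neither the profile nor the existence of a cutoff has been established.

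There is a specific obstacle. On the symmetric group, shift-invariance leads to ASEP on $\Z$ with flat initial data, whose scaling limit is known \cite{QS,ACH}. With an open boundary it leads to the analogous quantity on the half-line. The half-space limit theorems we know that cover such quantities, for instance \cite{DZ}, concern totally asymmetric models. In this paper we compute the quantity for ASEP, and so determine the profile.

\subsection{The signed shuffle and its cutoff profile}

Fix $q\in(0,1)$ and $\alpha,\gamma>0$. The sites are $\Z^*=\Z\setminus\{0\}$. A configuration of the \emph{signed shuffle} is a bijection $\zeta$ of $\{\pm1,\dots,\pm n\}$ with $\zeta(-z)=-\zeta(z)$, and $\zeta(z)$ is the color of the card at $z$. Edge $0$, the \emph{wall}, joins $-1$ and $1$. For $1\le c<n$, edge $c$ consists of the pair $(c,c+1)$ and its mirror image $(-c-1,-c)$.

Each edge has an \emph{up} clock and a \emph{down} clock, all independent Poisson. Their rates are $\alpha$ and $\gamma$ at the wall, and $1$ and $q$ elsewhere. An up ring arranges the cards on the edge with the larger color on the left. A down ring arranges them with the larger color on the right.

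The chain is reversible with respect to a two-parameter Mallows measure $\pi_n$. Let $d_n(t)$ be the total variation distance to $\pi_n$ at time $t$, maximized over initial configurations. Run all initial configurations with the same clocks, and let $\tau_n$ be the time at which they have all merged.

The \emph{effective density} $\rho\in(0,1)$ is the unique solution of
\[
\frac{\alpha}{\rho}-\frac{\gamma}{1-\rho}=1-q .
\]
With $\Phi$ the standard normal distribution function, set
\[
t_n(s)=\begin{cases}\dfrac{4n+2^{4/3}n^{1/3}s}{1-q},&\rho\ge\frac12,\\[3mm]
\dfrac{n+s\sqrt{(1-2\rho)n}}{(1-q)\rho(1-\rho)},&\rho<\frac12,\end{cases}
\qquad
\mathcal F(s)=\begin{cases}F_{\rm GUE}(s),&\rho>\frac12,\\ F_{\rm GOE}(s)^2,&\rho=\frac12,\\ \Phi(s),&\rho<\frac12.\end{cases}
\]

\begin{theorem}\label{thm:main}
For every $s\in\mathbb R$, both $d_n(t_n(s))$ and $\PP[\tau_n>t_n(s)]$ converge to $1-\mathcal F(s)$ as $n\to\infty$.
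\end{theorem}

\begin{ex}
The Metropolis algorithm for the measure proportional to $q^{-\rm length}$ on the hyperoctahedral group is the case $\alpha=1$, $\gamma=q$. Here $\rho=1/(1+\sqrt q)>1/2$. So there is a cutoff at time $4n/(1-q)$, with window $n^{1/3}$ and GUE profile.
\end{ex}

\subsection{Half-line ASEP identities}

Let $\zeta_t$ be the same dynamics on all of $\Z^*$, started from the identity. We index the gaps between sites by \emph{cuts} $c\in\Z$: cut $0$ is the wall, and cuts $\pm c$ lie in the two halves of edge $c$. For $a\ge0$, let
\[
h^a_t(c)=\#\{\text{cards with color}>a\text{ to the left of cut }c\text{ at time }t\}.
\]
The function $h^0_t$ describes the usual half-line ASEP started empty. Namely, $h^0_t(-c)$ counts the particles that have entered and are beyond distance $c$. Consider the point-to-line event
\[
\mathcal E_m(t)=\{h^0_t(-2a)\ge m-a\ \text{ for all }0\le a<m\}.
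\]

\begin{theorem}\label{thm:flat}
If $m=n+o(n^{1/3})$ and $t=t_n(s)+o(n^{1/3})$, then $\PP[\mathcal E_m(t)]\to\mathcal F(s)$.
\end{theorem}

This is deduced from an exact formula. Call $A\subset\Z^*$ \emph{admissible} if $A\cap(-A)=\emptyset$, and regard its elements as particles. An up ring moves any particle on the ringing edge to the left across that edge, if the target is empty. A down ring does the same to the right. We call this the \emph{mirror process}. Each set $\{z:\zeta_t(z)>a\}$ is a mirror process.

Put $\theta=\sqrt q$. For a set $A$ with $m$ elements, define
\[
\varphi(A)=\prod_{i=1}^m\big(1-\theta^{X_i-2i+2}\big)\quad\text{if }A=\{-X_1,\dots,-X_m\},\ 1\le X_1<\dots<X_m,
\]
and $\varphi(A)=0$ if $A$ contains a positive site. The first exponent is at least $1$, and each exponent is at least the previous one minus $1$. So $0\le\varphi\le1$, and $\varphi$ vanishes unless $X_i\ge2i-1$ for all $i$. Thus $\varphi$ is a smoothed indicator of a flat profile. Let
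\begin{gather*}
\eps(\xi)=\xi^{-1}+q\xi-1-q,\qquad \beta(\xi,\xi')=1+q\xi\xi'-(1+q)\xi',\\
B(\xi)=(1-\xi)(1-q\xi)+\alpha\xi(1-q\xi)+\gamma\xi(1-\xi),\qquad d(\xi)=\frac{\alpha(1-\theta)(1+\theta\xi)}{(1-\xi)B(\xi)} .
\end{gather*}

\begin{theorem}\label{thm:exact}
Let $A_t$ be the mirror process started from sites $1\le x_1<\dots<x_m$. Then
\[
\E\,\varphi(A_t)=\oint\cdots\oint\prod_{i<j}\frac{\xi_i-\xi_j}{\beta(\xi_i,\xi_j)}\prod_{i=1}^m e^{t\eps(\xi_i)}\xi_i^{x_i}d(\xi_i)\frac{d\xi_i}{2\pi\ii\,\xi_i},
\]
where the contours are small positively oriented circles around $0$.
\end{theorem}

\subsubsection{Discussion of related identities}

The integrand has the two-body factor of ASEP on the \emph{full} line \cite{TW1,BCS}. The wall enters only through the one-body factor $d$. Both flat data \cite{Lee,OQR} and a wall normally produce a second two-body factor, and for the observable $\varphi$ the two cancel.

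Identities between half-space point-to-line and full-space point-to-point quantities are due to Baik and Rains \cite{BR} for last-passage percolation, and to Barraquand and Wang \cite{BW} for the log-gamma polymer and the KPZ equation. Theorem \ref{thm:exact} is a counterpart for ASEP, with no constraint relating $\alpha$ and $\gamma$. Its proof does not use those results.

\section{Proof strategy}

As in Zhang's work \cite{Z1} on the oriented swap process, we move a finite colored system to the infinite lattice, and then shift the colors one at a time until they coincide. Absorption then becomes a point-to-line event. To prove the exact identity, we use analyticity in time, and determine the unknown part by an induction that splits off the particles that have traveled farthest.

The multi-time theorem of \cite{Z1} relies on particles never interacting again after they cross. This fails for $q>0$, and we do not use that theorem. We start from a single-time input, and pass to merging times by a separate argument.

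We illustrate the identity with one particle.

\begin{ex}
Let $m=1$, and let $\Lambda(f)$ be the residue at $0$ of $f(\xi)d(\xi)/\xi$. Away from the wall, $x\mapsto\Lambda(e^{t\eps}\xi^x)$ solves the backward equation at the positive sites $x$. The two equations at the wall force the continuation to the site $-x$ to be $q^{x-1}\Lambda(e^{t\eps}S_0\xi^x)$, where
\[
S_0\xi^x=a_0(\xi)\,\xi^x+\frac{q\xi B(\xi)}{\alpha(1-q\xi^2)}(q\xi)^{-x}
\]
and $a_0$ is holomorphic at $0$. It remains to find the initial data of this solution. At $t=0$ the terms $\xi^x$ and $a_0\xi^x$ give no residue. So the initial value is $0$ at $x$, and at $-x$ it is
\[
\Res_{\xi=0}\frac{(1-\theta)\,\xi^{-x}}{(1-\xi)(1-\theta\xi)}=1-\theta^x .
\]
This is the function $\varphi$.
\end{ex}

The general argument has four steps.
\begin{enumerate}
\item We continue the full-line integral through the wall, and identify its initial data as $\varphi$ by removing the outermost particle inductively.
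\item We turn the integral into a Fredholm determinant and take its limit.
\item We condition on the trajectory of a coarser process to compare the shuffle with the half-line, losing only $O(\log^2n)$ in height.
\item We shift all colors to $0$. A hitting estimate then converts the resulting single-time event into a bound on $\tau_n$.
\end{enumerate}

\subsection*{Organization of the remaining text}
Section \ref{sec:pre} collects the shift-invariance input and the comparison estimates. Theorems \ref{thm:exact}, \ref{thm:flat} and \ref{thm:main} are proved in Sections \ref{sec:exact}, \ref{sec:asy} and \ref{sec:cut}, respectively. Positive constants $c,C$ depend only on $q,\alpha,\gamma$, and in Section \ref{sec:asy} also on $s$.

\section{Preliminaries}\label{sec:pre}

\subsection{Input from half-space shift-invariance}

The following is He's shift-invariance for the half-space ASEP \cite[Section 1.3]{He}, in our notation.

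\begin{theorem}\label{thm:He}
Fix $t$ and finite collections $(a_k,c_k)$ and $(a'_l,c'_l)$ with $0\le a_k\le a'_l$ and $0\ge c_k>c'_l$ for all $k,l$. The joint law of all the $h_t^{a_k}(c_k)$ and $h_t^{a'_l}(c'_l)$ is unchanged when each $(a'_l,c'_l)$ is replaced by $(a'_l+1,c'_l+1)$.
\end{theorem}

Conditioning on the number of down rings at the wall shows that these probabilities are entire in $\gamma$. So the relative size of $\alpha$ and $\gamma$ plays no role here.

Start from the pairs $(0,-2a-D)$, $0\le a<n$, where $D\ge0$. For $j=1,\dots,n-1$ in turn, shift the pairs with $a\ge j$. Before step $j$, the pairs with $a<j$ equal $(a,-a-D)$, and the others equal $(j-1,\,j-1-2a-D)$. So the hypotheses hold at each step, and
\begin{equation}\label{eq:shift}
\{h^a_t(-a-D)\}_{a=0}^{n-1}\overset{d}{=}\{h^0_t(-2a-D)\}_{a=0}^{n-1}.
\end{equation}

\subsection{Monotonicity and blocking measures}

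A \emph{height function} of $A$ is a function $h$ on cuts that increases by $1$ across each particle and is constant across each empty site. An up ring on edge $|c|$ replaces $h(c)$ by $\min\{h(c+1),h(c-1)+1\}$. A down ring replaces it by $\max\{h(c-1),h(c+1)-1\}$. Both rules preserve the pointwise order.

Let $G_a=\{z\in\Z^*:z<-a\}$. Let $\mathcal S_a$ be the family of admissible sets obtained from $G_a$ by finitely many steps to the right. The displacements of the particles of $A\in\mathcal S_a$ form a partition, whose size we call $\ar(A)$. Put
\[
\ell(A)=\ar(A)-\#\{z<z'\text{ in }A:z+z'>0\},\qquad f(A)=|A\cap\N|,\qquad W(A)=q^{\ell(A)}\Big(\frac{\gamma}{\alpha q}\Big)^{f(A)} .
\]
A down ring that changes $A$ moves one or two particles, and in both cases raises $\ell$ by $1$. So $W$ satisfies detailed balance on each edge.

Every $A\in\mathcal S_a$ is brought to $G_a$ by the following \emph{canonical up moves}. If $A$ has a positive particle, move the one nearest the wall. Otherwise move the leftmost displaced particle. It follows that $\ar(A)/2\le\ell(A)\le\ar(A)$. Also $f(A)^2\le\ar(A)$, and there are at most $e^{C\sqrt j}$ partitions of $j$. Hence, uniformly in $a$,
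\begin{equation}\label{eq:tail}
W(G_a)=1,\qquad W(A)\ge e^{-C\ar(A)},\qquad \sum_{\ar(A)>D}W(A)\le Ce^{-cD}.
\end{equation}

For a configuration $\zeta$ of the shuffle and $0\le a<n$, let $B^a=\{z:\zeta(z)>a\}\cup G_n\in\mathcal S_a$. This set evolves as a mirror process with the edges $c\ge n$ switched off. Its stationary law is proportional to $W$.

\begin{lemma}\label{lem:hit}
If $\ar(B^a_0)\le D$, the probability that $B^a$ has not visited $G_a$ by time $u$ is at most $Ce^{CD-cu}$.
\end{lemma}
\begin{proof}
Say that $A'$ is a $j$-th descendant of $A$ if $j$ canonical moves take $A'$ to $A$. Read backwards, these moves first add boxes to the partition row by row. They then carry particles one after another through the wall, to strictly decreasing positive positions. The first row, or the first such trip, may already be in progress at $A$.

So a $j$-th descendant is determined by two integers and two partitions, all of size at most $j$, and the moves cross the wall at most $C\sqrt j$ times. The $j$-th descendants of $A$ therefore have total weight at most $q^je^{C\sqrt j}W(A)$.

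Let $g$ be a function with $g(G_a)=0$, and let $\nabla g(A)$ be its change under the canonical move from $A$. If $A_0,A_1,\dots$ is the canonical path from $A_0$, Cauchy-Schwarz gives
\[
g(A_0)^2\le(1-\theta)^{-1}\sum_j\theta^{-j}\nabla g(A_j)^2 .
\]
Multiplying by $W(A_0)$ and summing gives $\sum Wg^2\le C\sum W(\nabla g)^2$. So the semigroup killed at $G_a$ has norm at most $e^{-cu}$ on $L^2(W)$. Apply it to the constant $1$, evaluate at $B^a_0$, and use \eqref{eq:tail}.
\end{proof}

\subsection{Conditioning on a coarser process}

Let $\mu_k$ be the probability measure on sets $I=\{I_1<\dots<I_k\}\subset\N$ proportional to $q^{I_1+\dots+I_k}$. Counting partitions gives $\mu_k[\sum_j(I_j-j)>D]\le Ce^{-cD}$. The next lemma is a version, for the mirror process, of the standard domination of labels by a Mallows measure; compare \cite{BN,Z2}.

\begin{lemma}\label{lem:label}
\textup{(a)} Let $A_t$ start from $\{z>a\}$, and number its particles $1,2,\dots$ from the left. With the same clocks, run a mirror process started from a $k$-element subset of $A_0$. Let $I(t)$ be the set of numbers of its particles. If $I(0)\sim\mu_k$, then $I(t)\sim\mu_k$, independently of $A_t$. If $I(0)=\{1,\dots,k\}$, then $\PP[\max I(t)>k+D]\le Ce^{-cD}$.

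\textup{(b)} Let $C_t$ and $\hat B_t$ start from $\{a+1,\dots,n\}$ and $\{a+1,\dots,n\}\cup G_n$, with the same clocks. Number the sites outside $C_t\cup(-C_t)$ by $\Z^*$, increasingly and symmetrically. Then $\hat B_t$ is the union of $C_t$ and the sites with numbers in a set $J_t\in\mathcal S_a$, and $\PP[\ar(J_t)>D]\le Ce^{-cD}$.
\end{lemma}
\begin{proof}
In (a), $I(t)$ changes only at rings on a pair of sites that both lie in $A_t$. The mirror pair is then empty, so such a ring does not affect $A$. Given the whole trajectory of $A$, these rings are still independent Poisson processes with the original rates.

So, conditionally, $I$ is an exclusion process on $\N$ whose edges are switched on and off at prescribed times. Each edge preserves $\mu_k$, which proves the first claim. The second follows by monotonicity, since $\{1,\dots,k\}$ is the extreme state.

In (b), $J_0=G_a$. The set $J_t$ changes only at rings on edges that avoid $C_t\cup(-C_t)$, and these do not affect $C$. Given the trajectory of $C$, it is a mirror process whose edges are switched on and off. Compare it with a copy started from the law proportional to $W$, and use \eqref{eq:tail}.
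\end{proof}

\section{The flat identity}\label{sec:exact}

We describe a state of the $m$-particle mirror process by the distances $x_1<\dots<x_m$ of the particles from the wall and their signs $\sigma\in\{+,-\}^m$. Write $\xi^x=\prod\xi_i^{x_i}$. We use the coordinate $y$ and the involution $*$ given by
\[
\xi=\frac{1-y}{1-qy},\qquad \xi^*=\frac1{q\xi},\qquad y^*=\frac1{qy}.
\]
Thus $\xi=0$ corresponds to $y=1$, and $\eps(\xi^*)=\eps(\xi)$. Let $s_0$ apply $*$ to the first variable, and let $s_i$ exchange variables $i$ and $i+1$. Put
\[
\Delta_{ij}=\frac{\xi_i-\xi_j}{\beta(\xi_i,\xi_j)}=\frac{y_j-y_i}{y_j-qy_i},\qquad
\Lambda(g)=\oint\cdots\oint g\prod_{i<j}\Delta_{ij}\prod_id(\xi_i)\frac{d\xi_i}{2\pi\ii\,\xi_i}.
\]

\subsection{Continuation through the wall}

We extend a free solution to the other sign sectors by reflection operators, in the manner of \cite{EOS}. For $i\ge1$, define operators on Laurent polynomials in the $\xi$ variables by
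\[
T_ig=g+\beta_i\frac{g-s_ig}{\xi_{i+1}-\xi_i},\qquad \beta_i=\beta(\xi_i,\xi_{i+1}).
\]
The operator $T_i$ commutes with multiplication by $s_i$-invariant functions, and
\begin{equation}\label{eq:T}
T_i1=1,\qquad T_i\xi_{i+1}=\xi_{i+1}+\beta_i,\qquad T_i\beta_i=-q\beta_i .
\end{equation}
Its inverse $S_i=(T_i-1+q)/q$ preserves polynomials. In the $y$ variables,
\[
S_i=a(y_i,y_{i+1})+b(y_i,y_{i+1})s_i,\qquad b(y,y')=\frac{qy-y'}{q(y-y')},\qquad a=1-b.
\]
The function $\beta_i\prod_{k<l}\Delta_{kl}$ is antisymmetric under $s_i$. So $\Lambda T_i=\Lambda$, and hence $\Lambda S_i=\Lambda$.

Laurent polynomials form a free module over the $s_0$-invariant ones, with basis $1,\xi_1$. Let $S_0$ be the module map defined by
\begin{equation}\label{eq:S0}
\alpha S_0\xi_1=1-(1-\alpha)\xi_1,\qquad S_0\big(1-(q-\gamma)\xi_1\big)=\gamma\xi_1 .
\end{equation}
Its determinant is $-\gamma/\alpha$ and its trace is $-(1-q-\alpha+\gamma)/\alpha$. Solving \eqref{eq:S0} gives $S_0=a_0+b_0s_0$, where, in the first variable,
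\[
a_0=\frac{y\,[\,q\alpha-\gamma+q(1-q-\alpha+\gamma)y\,]}{\alpha(1-qy^2)},\qquad b_0=\frac{q\xi B(\xi)}{\alpha(1-q\xi^2)} .
\]

\begin{lemma}\label{lem:braid}
The operators $S_0,\dots,S_{m-1}$ satisfy the braid relations of type $B_m$.
\end{lemma}
\begin{proof}
We use Noumi's representation \cite{No,Sa}. It states that for all parameters $u,v,v'$, the operators $1+c_i(s_i-1)$ with
\[
c_0=\frac{(1-vY_1)(1-v'Y_1)}{1-Y_1^2},\qquad c_i=\frac{1-uY_{i+1}/Y_i}{1-Y_{i+1}/Y_i},\qquad s_0Y_1=Y_1^{-1},
\]
satisfy these relations. With $Y_i=\theta y_i$ and $u=1/q$, the operators with $i\ge1$ are our $S_i$.

Let $\lambda,\lambda'$ be the eigenvalues of $S_0$. Given the value of the trace, we can choose $v,v'$ with $vv'=\lambda'/\lambda$ and $a_0=\lambda(1-c_0)$. The determinant of $S_0$ is $a_0a_0^*-b_0b_0^*=\lambda\lambda'$. Since $c_0+c_0^*=1-vv'$, this gives $b_0b_0^*=\lambda^2c_0c_0^*$.

So $e=b_0/(\lambda c_0)$ satisfies $ee^*=1$, and $e=g^*/g$ for a nonzero rational function $g$. (Take $g=1+e^*$, or $g=y-y^*$ if $e=-1$.) Conjugation by $\prod_ig(y_i)$ fixes each $S_i$ with $i\ge1$, and takes $\lambda(1+c_0(s_0-1))$ to $S_0$.
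\end{proof}

Sign vectors correspond to minimal representatives $w$ of the cosets of the symmetric group in the group of type $B_m$. A reduced word for $w$ builds $\sigma$ from $(+,\dots,+)$ by two kinds of moves: changing $\sigma_1$ from $+$ to $-$, and changing $(\sigma_i,\sigma_{i+1})$ from $(-,+)$ to $(+,-)$. Let $S_w$ be the corresponding product, read from left to right, and set $\Lambda_\sigma=\Lambda S_w$. By Lemma \ref{lem:braid} this does not depend on the word.

If $\sigma_i=\sigma_{i+1}$, then $ws_i=s_jw$ for some $j\ge1$, and both sides are reduced. So $S_wS_i=S_jS_w$. Displaying only the signs in the relevant positions, we get
\begin{equation}\label{eq:rel}
\Lambda_{++}T_i=\Lambda_{++},\qquad\Lambda_{--}T_i=\Lambda_{--},\qquad \Lambda_{-+}=\Lambda_{+-}T_i,\qquad \Lambda_-=\Lambda_+S_0 .
\end{equation}

\begin{lemma}\label{lem:gen}
Let $\mathcal L$ be the generator of the $m$-particle mirror process. Put $H=\sum_i\eps(\xi_i)$ and
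\[
u_k(\sigma,x)=\Big(\prod_{i:\sigma_i=-}q^{x_i-1}\Big)\Lambda_\sigma(H^k\xi^x).
\]
Then $\mathcal Lu_k=u_{k+1}$.
\end{lemma}
\begin{proof}
The formula defines $u_k$ for all $x\in\Z^m$. Multiplication by $H$ acts as the generator of independent walks. In these walks, $x_i$ decreases at rate $1$ and increases at rate $q$ if $\sigma_i=+$, and the two rates are exchanged if $\sigma_i=-$. This differs from $\mathcal L$ only when $x_{i+1}=x_i+1$ or $x_1=1$.

If $x_{i+1}=x_i+1$, write $H^k\xi^x=\xi_{i+1}g$ with $g$ invariant under $s_i$. The terms for the two forbidden jumps must add up to the true exchange term. That term is absent for equal signs, has rate $q$ for $(+,-)$, and has rate $1$ for $(-,+)$. The three requirements are
\[
\Lambda_\sigma(\beta_ig)=0,\qquad
\Lambda_{+-}\big((\xi_{i+1}+\beta_i)g\big)=\Lambda_{-+}(\xi_{i+1}g),\qquad
\Lambda_{-+}\big((q\xi_{i+1}+\beta_i)g\big)=q\Lambda_{+-}(\xi_{i+1}g).
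\]
They follow from \eqref{eq:T} and \eqref{eq:rel}.

If $x_1=1$, write $H^k\xi^x=\xi_1g$ with $g$ invariant under $s_0$. The term for the jump to $0$ must equal the term for the sign change, which has rate $\alpha$ or $\gamma$. The two requirements are
\[
\Lambda_+\big((1-(1-\alpha)\xi_1)g\big)=\alpha\Lambda_-(\xi_1g),\qquad
\Lambda_-\big((1-(q-\gamma)\xi_1)g\big)=\gamma\Lambda_+(\xi_1g).
\]
They follow from \eqref{eq:S0} and \eqref{eq:rel}.
\end{proof}

\subsection{Induction on the outermost particle}

\begin{prop}\label{prop:init}
We have $u_0=\varphi$.
\end{prop}
\begin{proof}
Let $w_k$ correspond to $k$ minus signs followed by plus signs. It uses only $s_0,\dots,s_{k-1}$, and $S_{w_k}=S_0S_1\cdots S_{k-1}S_{w_{k-1}}$.

\smallskip\noindent\textbf{Step 1: some sign is positive.} If $\sigma$ has $k<m$ minus signs, then $S_w=S_{w_k}S_{w'}$, where $w'$ does not use $s_0$. The polynomial $S_{w'}\xi^x$ is divisible by $\xi_1\cdots\xi_m$, and $S_{w_k}$ does not act on $\xi_m$. So the integrand is holomorphic in $\xi_m$, and $u_0(\sigma,x)=0$.

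\smallskip\noindent\textbf{Step 2: only one term survives when all signs are negative.} Give the circles distinct radii. Let $g=S_{w_{m-1}}\xi^x$, which depends on its last argument only through the power $x_m\ge1$. Expand $S_0S_1\cdots S_{m-1}g$ starting from the right. If the $b$ term is taken from each of $S_{m-1},\dots,S_j$, we reach
\[
\prod_{k>j}b(y_j,y_k)\cdot g(\xi_1,\dots,\xi_{j-1},\xi_{j+1},\dots,\xi_m,\xi_j).
\]
Suppose that the $a$ term is taken from $S_{j-1}$. The remaining operators do not act on $\xi_j$. So each resulting term vanishes at $\xi_j=0$, and its only singularities in $\xi_j$ near $0$ are simple poles at other variables $\xi_k$. These poles are cancelled by $\prod\Delta_{kl}$, so the $\xi_j$ integral is zero.

Only the term with all $b$'s remains. It equals
\[
b_0(\xi_1)\prod_{k>1}b(y_1^*,y_k)\cdot g(\xi_2,\dots,\xi_m,\xi_1^*),\qquad\text{where } b(y_1^*,y_k)=\frac{1-y_1y_k}{1-qy_1y_k}.
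\]
For fixed $\xi_1$, the integral over $\xi_2,\dots,\xi_m$ has the same form as before, with $d(\xi_k)$ multiplied by $\Delta_{1k}b(y_1^*,y_k)$. We only used that $d$ is holomorphic near $0$, so we can iterate. Since
\[
d(\xi)\,b_0(\xi)\frac{d\xi}{q\xi}=\frac{(1-\theta)\,d\xi}{(1-\xi)(1-\theta\xi)}=-\frac{dy}{y(1+\theta y)},
\]
the value of $u_0$ at $((-,\dots,-),x)$ is
\begin{equation}\label{eq:phi}
\oint\cdots\oint\prod_{i<j}\frac{(y_j-y_i)(1-y_iy_j)}{(y_j-qy_i)(1-qy_iy_j)}\prod_{i=1}^m\xi_i^{-x_{m+1-i}}\frac{-dy_i}{2\pi\ii\,y_i(1+\theta y_i)},
\end{equation}
with small circles around $y_i=1$.

\smallskip\noindent\textbf{Step 3: removing the outermost particle.} Evaluate the $y_1$ integral by the residues outside its contour. There is no residue at infinity.

Consider the residue at $y_1=y_j/q$ or $y_1=1/(qy_j)$, as a function of $\xi_j$ near $0$. The factor $\xi_1^{-x_m}$ vanishes there to order $x_m$. The pair $(1,j)$ contributes a simple pole at $y_j=1$. For $k\ne j$, the pair $(1,k)$ contributes simple poles at $y_j=y_k$ and $y_j=1/y_k$, and these are cancelled by the numerator of the pair $(j,k)$. As $x_m\ge x_{m+1-j}+1$, the residue is holomorphic in $\xi_j$ and integrates to zero.

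The remaining poles are $y_1=0$ and $y_1=-1/\theta$. At the first, $\xi_1=1$ and each pair factor $(1,j)$ equals $1$. At the second, $\xi_1=1/\theta$ and each such factor equals $\theta^{-2}$. Hence \eqref{eq:phi} is $1-\theta^{x_m-2(m-1)}$ times the same integral for $x_1,\dots,x_{m-1}$. Induction on $m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The generator $\mathcal L$ is bounded, so $\E\varphi(A_t)$ is entire in $t$. By Lemma \ref{lem:gen} and Proposition \ref{prop:init}, its $k$-th derivative at $0$ is $u_k((+,\dots,+),x)=\Lambda(H^k\xi^x)$. Summing the Taylor series gives the formula.
\end{proof}

\section{Asymptotics of the point-to-line event}\label{sec:asy}

\subsection{A Fredholm determinant}

Let $p_m=\E\varphi(A_t)$, where $A_0$ has law $\mu_m$, and let $p_0=1$. The polynomial $\alpha+(1-q-\alpha+\gamma)y-\gamma y^2$ has the root $y_-=-\rho/(1-\rho)$. It is positive at $0$ and $1$, so its other root satisfies $y_+>1$. With $T=(1-q)t$ and $(z;q)_k=\prod_{j<k}(1-zq^j)$, put
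\[
R(y)=\frac{(\theta y;q)_\infty(qy;q)_\infty}{(y/y_-;q)_\infty(y/y_+;q)_\infty},\qquad F_0(y)=e^{Ty/(1-y)},\qquad F=F_0R.
\]
For $j,k\ge0$, define
\begin{equation}\label{eq:L}
L(j,k)=\oint\frac{dw}{2\pi\ii}\oint\frac{dz}{2\pi\ii}\,\frac{F(z)}{F(w)}\frac{z^k}{w^{j+1}(z-w)} .
\end{equation}
The $w$ contour is a small circle around $0$. The $z$ contour surrounds that circle and the point $1$, but no pole of $R$.

For $M\in\N$, let $\nu=q^{-M}$ and
\[
\chi_j=\frac{\nu q^j}{1+\nu q^j},\qquad \omega_m=\frac{\nu^mq^{m(m-1)/2}}{(q;q)_m(-\nu;q)_\infty}.
\]
By Euler's identity, $\omega$ is a probability distribution on $m\ge0$. It satisfies $\omega_m\le Ce^{-c(m-M)^2}$.

\begin{prop}\label{prop:fred}
We have $\sum_m\omega_mp_m=\det(1-\chi L)$, where the right side is the Fredholm series of the kernel $\chi_jL(j,k)$ on $\Z_{\ge0}$.
\end{prop}

Transformations of this kind are familiar for the full-line ASEP \cite{TW2,BCS,BO}. We include a proof because of the factor $R$.

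\begin{proof}
\textbf{Symmetrization.} Tracy and Widom \cite[(1.6)]{TW1} proved that for any $p$, the antisymmetrization in $z_1,\dots,z_m$ of
\[
\prod_{i<j}\big(p+(1-p)z_iz_j-z_i\big)\prod_{k=1}^m\frac{z_k^{k-1}}{1-z_kz_{k+1}\cdots z_m}
\]
(the signed sum over all permutations) equals $p^{m(m-1)/2}\prod_{i<j}(z_j-z_i)/\prod_i(1-z_i)$. Take $z_i=q\xi_i$ and $p=q/(1+q)$, and sum the geometric series in $x$. This shows that the antisymmetrization of $\prod_{i<j}\beta(\xi_j,\xi_i)\sum_x\mu_m(x)\xi^x$ is
\[
(q;q)_m\prod_{i<j}(\xi_j-\xi_i)\prod_i\frac{\xi_i}{1-q\xi_i}.
\]
Let $\psi(y)=F(y)/F(qy)$. Direct substitution gives
\[
\frac{e^{t\eps(\xi)}d(\xi)}{1-q\xi}\,d\xi=-\frac{\psi(y)\,dy}{(1-q)y}.
\]
So Theorem \ref{thm:exact} and the Cauchy determinant give
\[
p_m=\frac{(q;q)_m}{m!}\oint\cdots\oint\prod_{i\ne j}\Delta_{ij}\prod_i\frac{-\psi(y_i)\,dy_i}{2\pi\ii(1-q)y_i}
=\frac{(q;q)_m}{q^{m(m-1)/2}\,m!}\oint\cdots\oint\det\Big[\frac{\psi(y_i)}{qy_i-y_j}\Big]\prod_i\frac{dy_i}{2\pi\ii}.
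\]
Thus $(-\nu;q)_\infty\sum_m\omega_mp_m=\det(1+\nu K)$, where $K(y,y')=\psi(y)/(qy-y')$ acts on a small circle around $1$.

\smallskip\noindent\textbf{Complementary minor.} For small $\delta>0$, let $\Omega$ be the disc $|y|<1+\delta$ with the disc $|y-1|\le\delta/2$ removed. Let $\mathcal H=R\cdot H^2(\Omega)$, where $H^2$ is the Hardy space. Note that $1/R$ is holomorphic on $|y|\le1+\delta$, and $R$ is holomorphic near $1$.

Let $P$ take the principal part with respect to the small disc. Then $\mathcal H=\mathcal H_-\oplus\mathcal H_+$, where $\mathcal H_-$ is the range of $P$ and $\mathcal H_+=R\cdot H^2(|y|<1+\delta)$ is its kernel.

The operator $Qg(y)=\psi(y)g(qy)$ is trace class on $\mathcal H$, since $q\overline\Omega$ is a compact subset of $\Omega$. It acts triangularly on Taylor series at $0$, with diagonal entries $q^j$, and $Fy^j\in\mathcal H$ are eigenvectors. So $\det(1+\nu Q)=(-\nu;q)_\infty$.

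We have $K=QP$, so $\det(1+\nu K)$ is the determinant of the $\mathcal H_-$ block of $1+\nu Q$. By Jacobi's identity for complementary minors, $\sum_m\omega_mp_m$ is the determinant of the $\mathcal H_+$ block of $(1+\nu Q)^{-1}$. For $g\in\mathcal H_+$, the function $g/F$ is holomorphic in the unit disc, and
\[
(1+\nu Q)^{-1}g=g-\sum_{j\ge0}\chi_j\,[y^j](g/F)\cdot Fy^j .
\]
The series converges geometrically, and the formula is checked by applying $1+\nu Q$. Finally, $[y^j]\big((1-P)(Fy^k)/F\big)=L(j,k)$, which gives the claim.
\end{proof}

\subsection{Limit of the determinant}

\begin{prop}\label{prop:lim}
If $M=n+o(n^{1/3})$ and $t=t_n(s)+o(n^{1/3})$, then $\det(1-\chi L)\to\mathcal F(s)$.
\end{prop}
\begin{proof}
Let $\eta=(16/T)^{1/3}$. Move the $z$ contour to $|z|=e^\eta$, and call the resulting integral $L^\circ$. Then $L$ is $L^\circ$ minus the residues at those poles $y_-q^{-i}$ that lie in the closed unit disc. In each of these terms the $w$ contour can be any circle of radius less than $1$, because $1/F$ vanishes at the poles. We will use
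\begin{equation}\label{eq:re}
\operatorname{Re}\frac y{1-y}=-\frac12+\frac{1-|y|^2}{2|1-y|^2},\qquad
\frac{-e^v}{1+e^v}=-\frac12-\frac v4+\frac{v^3}{48}+O(v^5).
\end{equation}

\smallskip\noindent\textbf{The case $\rho\ge1/2$.} Put $x_j=\eta(T/4-j)$, so that $x_M\to s$. Take $z=-e^{\eta Z}$ and $w=-e^{\eta V}$, with $\operatorname{Re}Z=1$ and $\operatorname{Re}V=-1$. By \eqref{eq:re}, on the whole of both circles,
\[
\Big|\frac{F_0(z)z^k}{F_0(w)w^j}\Big|\le C\exp\big(-x_j-x_k-c|Z|^2-c|V|^2\big).
\]
For bounded $Z,V,x_j,x_k$, the ratio is $(-1)^{j+k}e^{Z^3/3-x_kZ-V^3/3+x_jV}(1+o(1))$.

If $\rho>1/2$, there are no residues, and $R(z)/R(w)$ is bounded and tends to $1$. So $(-1)^{j+k}\eta^{-1}L(j,k)$ converges to the Airy kernel $K_{\Ai}(x_j,x_k)$.

If $\rho=1/2$, there is one residue, at $z=-1$. Now $R(z)/R(w)$ is bounded by $C|V|$ and tends to $V/Z$. We have $\frac{V}{Z(Z-V)}=\frac1{Z-V}-\frac1Z$, and the residue contributes $\Ai(x_j)$. So the limiting kernel is
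\[
K_{\Ai}(x_j,x_k)+\Ai(x_j)\Big(1-\int_{x_k}^\infty\Ai\Big).
\]
Its Fredholm determinant on $(s,\infty)$ is $F_{\rm GOE}(s)^2$ \cite{Fo}.

In both cases $|L(j,k)|\le C\eta e^{-x_j}(1+e^{-x_k})$ for all $j,k$. Also $\chi_j\le\min(1,q^{j-M})$, and $\chi_j$ converges to the indicator of $x_j>s$. Hadamard's inequality and dominated convergence give the limit of the Fredholm series.

\smallskip\noindent\textbf{The case $\rho<1/2$.} Let $\varrho=|y_-|<1$. Write $L=L_1+L'$, where $L_1$ is the rank one term from the pole $y_-$. Put
\[
\Sigma_j(r)=-\frac{Tr}{1+r}+j\log r .
\]
By \eqref{eq:re}, $\log|F_0(y)y^j|$ is at least $\Sigma_j(r)$ on $|y|=r<1$, and at most $\Sigma_j(e^\eta)$ on $|y|=e^\eta$. With $\varrho'=\min(\varrho/q,1)$, define
\[
U(k)=\max_{\varrho\le r\le e^\eta}e^{\Sigma_k(r)},\qquad U'(k)=\max_{\varrho'\le r\le e^\eta}e^{\Sigma_k(r)},\qquad V(j)=\min_{0<r\le e^{-\eta}}e^{-\Sigma_j(r)}.
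\]
Then $|L_1(j,k)|\le CT\,V(j)U(k)$ and $|L'(j,k)|\le CT\,V(j)U'(k)$.

Since $\Sigma_j(r)\le\Sigma_j(re^{-2\eta})+2\eta j$, we have $U'(j)V(j)\le U(j)V(j)\le e^{2\eta j}$. Also $M=T\rho(1-\rho)+O(\sqrt T)$, so $\Sigma_M/T$ converges to a function that is strictly decreasing on $[\varrho,1/\varrho]$. Hence $U'(j)V(j)\le e^{-cT}$ for $j\le M+\delta T$, if $\delta$ is small. Together these give
\[
\sum_j\chi_jU(j)V(j)\le e^{CT^{2/3}},\qquad \sum_j\chi_jU'(j)V(j)\le e^{-cT}.
\]
Expand each minor in the Fredholm series by columns. At most one column can come from $L_1$, and all terms using $L'$ add up to $o(1)$. So
\[
\det(1-\chi L)=1-\sum_j\chi_jL_1(j,j)+o(1).
\]
With $w=y_-e^{\ii\vartheta}$ and $g(w)=\Res_{y_-}R\,/\,\big((w-y_-)R(w)\big)$, so that $g(y_-)=1$,
\[
L_1(j,j)=\frac1{2\pi}\int_{-\pi}^\pi g(w)\frac{F_0(y_-)}{F_0(w)}e^{-\ii j\vartheta}d\vartheta .
\]
The ratio $F_0(y_-)/F_0(w)$ has modulus at most $e^{-cT\vartheta^2}$, and its logarithm is
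\[
\ii T\rho(1-\rho)\vartheta-\tfrac12T\rho(1-\rho)(1-2\rho)\vartheta^2+O(T|\vartheta|^3).
\]
So $L_1(j,j)$ is, up to an error $o(T^{-1/2})$, the normal density with mean $T\rho(1-\rho)$ and variance $T\rho(1-\rho)(1-2\rho)$. It is $O(T^{-1/2})$ for all $j$. For $j\le M$, using the radius $\varrho e^{-1/\sqrt T}$ improves this to $CT^{-1/2}e^{-(M-j)/\sqrt T}$. Therefore $\sum_j\chi_jL_1(j,j)\to1-\Phi(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $D=\lceil\log^2n\rceil$, and write $P_k=\PP[\mathcal E_k(t)]$, which is nonincreasing in $k$. Let $-Y_1<-Y_2<\cdots$ be the sites holding positive colors in $\zeta_t$. Then $\mathcal E_k(t)$ says that $Y_j\ge2(k-j)+1$ for all $j\le k$.

By Lemma \ref{lem:label}(a), $p_k=\E\varphi(\{-Y_i:i\in I\})$, with $I\sim\mu_k$ independent of $Y$. If this value of $\varphi$ is nonzero, then $Y_j\ge Y_{I_j}\ge2(k-j)+1$ for all $j\le k$. So $p_k\le P_k$.

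Conversely, suppose that $\mathcal E_{k+2D}(t)$ holds and $I_j\le j+D$ for all $j$. Then every exponent in $\varphi$ exceeds $2D$, so $\varphi\ge1-k\theta^{2D}$. Thus $p_k\ge P_{k+2D}-o(1)$, uniformly for $k\le2n$.

The distribution $\omega$ puts mass $1-o(1)$ within distance $D$ of $M$. Proposition \ref{prop:fred} now gives
\[
P_{M+3D}-o(1)\le\det(1-\chi L)\le P_{M-D}+o(1).
\]
Apply Proposition \ref{prop:lim} with $M=m-3D$ and with $M=m+D$.
\end{proof}

\section{The cutoff profile}\label{sec:cut}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t=t_n(s)$ and $D=\lceil\log^2n\rceil$. Since $d_n(t)\le\PP[\tau_n>t]$, it suffices to bound $d_n(t)$ from below and $\PP[\tau_n>t]$ from above. Start the shuffle from the identity, and use the same clocks for it and for all half-line processes. The heights of the shuffle are frozen at the cuts $\pm n$.

\smallskip\noindent\textbf{Lower bound.} Let $\mathcal G$ be the set of configurations in which, for every $0\le a<n$, at least $n-a-D$ cards of color $>a$ lie to the left of cut $-a$. By \eqref{eq:tail} and a union bound, $\pi_n(\mathcal G)\to1$.

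The function $h^a_t$ never falls below $h^a_0$. So at the cuts $\pm n$ it always dominates the corresponding height of the shuffle. By monotonicity it does so at every cut between them. By \eqref{eq:shift}, the probability that the shuffle is in $\mathcal G$ at time $t$ is at most
\[
\PP[h^a_t(-a)\ge n-a-D\ \text{ for all }a<n]=\PP[\mathcal E_{n-D}(t)].
\]
Theorem \ref{thm:flat} gives $\liminf d_n(t)\ge1-\mathcal F(s)$.

\smallskip\noindent\textbf{Upper bound.} Let $t'=t-D^2$, and consider the event
\[
\mathcal A=\{h^a_{t'}(-a-D)\ge n-a+D\ \text{ for all }0\le a<n\}.
\]
By \eqref{eq:shift} and Theorem \ref{thm:flat},
\[
\PP[\mathcal A]\ge\PP[\mathcal E_{n+2D}(t')]\to\mathcal F(s).
\]
For each $a$, take $C$, $\hat B$ and $J$ from Lemma \ref{lem:label}(b), and apply Lemma \ref{lem:label}(a) with $k=n-a$. With probability $1-o(1)$, the following hold at time $t'$ for all $a$: the set $C$ lies among the leftmost $n-a+D$ cards of color $>a$, and $\ar(J)\le D$.

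Assume these statements and $\mathcal A$. Then $C$ lies to the left of cut $-a-D$. So the sites with $|z|\le a+D$ are outside $C\cup(-C)$, and each is numbered by its own position. Since $J$ agrees with $G_a$ outside this range, $\hat B$ contains every site $z<-a-D$ and no site $z>a+D$. Hence $\hat B_{t'}=J_{t'}$, and $\ar(\hat B_{t'})\le D$.

The sets $B^a$ and $\hat B$ agree at time $0$. At the cuts $\pm n$, the height of $B^a$ is frozen at the height of $G_a$, which is the largest in $\mathcal S_a$. By monotonicity, $\ar(B^a_{t'})\le\ar(\hat B_{t'})\le D$. By Lemma \ref{lem:hit} and a union bound, outside an event of probability $o(1)$, every $B^a$ then visits $G_a$ before time $t$.

Among all initial configurations, the identity gives the lowest height function for $B^a$, while $G_a$ has the highest possible one. So from the time of that visit on, all initial configurations give the same set $B^a$. These sets, for $0\le a<n$, determine the signed permutation. Therefore $\liminf\PP[\tau_n\le t]\ge\mathcal F(s)$.
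\end{proof}

\subsection{Some further questions}

Theorem \ref{thm:main} gives the law of the largest of the merging times of the sets $B^a$. Their joint limit would require multi-point control of the half-line ASEP, which Theorem \ref{thm:exact} does not provide. We have also not treated the even-signed permutations (type $D$), or the case where $\rho$ approaches $1/2$ with $n$. In the latter case the pole at $y_-$ suggests a Baik-Ben Arous-P\'ech\'e crossover between the three profiles.

\end{document}
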